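# Extremals of Calabi's isosystolic Lagrangian with a prescribed density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the pairs of inequivalent extremals of Calabi's isosystolic Lagrangian that induce the same metric. The metric is always flat. Apart from constant densities there is exactly one example, built from the tangents to a parabola. Consequently Bryant's conjecture, that a non-constant density determines its extremal, is true in the elliptic range in which he analysed it and false without that restriction.

## 0. Introduction

It is exceptional for two essentially different solutions of an Euler–Lagrange equation to give the Lagrangian the same value at every point. Bryant [Br] studied this phenomenon for the Lagrangian
$$L=\frac{2z_xz_y}{\sqrt{(2z_xz_y)^2-(z_x^2+z_y^2-1)^2}},$$
which Calabi [Ca] introduced to describe extremal isosystolic metrics crossed by three bands of shortest geodesics.

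An *extremal* will mean a smooth solution of the Euler–Lagrange equation of $L$ on a connected plane domain, with $z_xz_y\ne0$ and positive radicand. It induces the metric in which $dx,dy,dz$ have length one. This metric is determined by
$$c=\langle dx,dy\rangle=\frac{1-z_x^2-z_y^2}{2z_xz_y}\in(-1,1),$$
and its area density is $|L|=1/s$, where $s=\sqrt{1-c^2}$. The extremals $\pm z+\text{const}$ are *equivalent* to $z$. An extremal is *elliptic* if $z_x^2+z_y^2>1$ and $|z_x^2-z_y^2|<1$.

Theorem 2 of [Br] states that a non-constant density has at most two inequivalent extremals. It also states that the densities having two depend, modulo translation and dilation, on at most three parameters. Bryant conjectured that there are none. His analysis [Br, §2.4] concerns elliptic extremals with the same $L$, and ends with a third-order system whose integrability conditions he could not compute. I know of no later progress on this question.

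Naseer and Zwiebach [NZ] have since shown that, where more than three bands cross, the bands of an extremal isosystolic metric need not satisfy Calabi's equation. The results below therefore concern that equation, and make no claim about such metrics.

The proof avoids computing the integrability conditions. In §1 a pair of extremals is shown to carry two invariants, each a function of one variable. In §2 the pair is shown to be algebraic over the product of two varieties defined by these invariants. In §3 the resulting cover is shown to branch only over fibres of the product. This forces a separation of variables, which is impossible.

## 1. Pairs of extremals with the same metric

Here is the exceptional pair. A point $(\xi,\eta)$ below the parabola $\eta=\xi^2/2$, with $\eta\neq0$, lies on two tangents, of slopes $\tau$ and $\tilde\tau$. Put
$$f(\tau)=\int_0^\tau\!\sqrt{1+t^2}\,dt+(\xi-\tau)\sqrt{1+\tau^2},\qquad (x,y,z,\tilde z)=\bigl(\xi,\ f(\tau),\ \eta,\ f(\tilde\tau)\bigr). \tag{$*$}$$
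Then $dy=(d\xi+\tau\,d\eta)/\sqrt{1+\tau^2}$, and likewise for $d\tilde z$. So $z$ and $\tilde z$, as functions of $(x,y)$, both induce the metric $d\xi^2+d\eta^2$. Their common density $\sqrt{1+\tau^{-2}}$ is not constant.

**Theorem.** *Let $z,\tilde z$ be extremals that induce the same metric, with $dz\ne\pm d\tilde z$ everywhere. Then the metric is flat. Each point of a dense open set has a neighborhood on which either*

1. *$c$ is constant, or*
2. *the pair is $(*)$, up to equivalence, translation, dilation, reflections in the axes, and the interchanges $x\leftrightarrow y$ and $z\leftrightarrow\tilde z$.*

*Conversely, both functions in $(*)$ are extremals.*

**Corollary** (Bryant's conjecture in the elliptic range). *Two elliptic extremals with the same $L$ are either equivalent or both affine.*

*Proof.* In the elliptic range $c\ne0$, the sign of $c$ is opposite to that of $L$, and $c^2=1-L^{-2}$. So the two metrics agree. In $(*)$ one has $z_y^2-z_x^2=1$, which excludes case 2. Thus $c$ is locally constant on the open set where $dz\ne\pm d\tilde z$, and both extremals are locally affine there by §1.2.1. Each component of that set is therefore closed, so the set is empty or the whole domain. ∎

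The rest of the paper proves the theorem.

### 1.1. Reduction to a first-order system

Set
$$e_1=\partial_x+c\,\partial_y,\quad e_2=c\,\partial_x+\partial_y,\quad k_1=e_2c/s^2,\quad k_2=e_1c/s^2 .$$
Then $[e_1,e_2]=(ck_1+k_2)e_1-(k_1+ck_2)e_2$. Applying this to $c$ gives
$$e_1k_1-e_2k_2=k_2^2-k_1^2. \tag{1}$$
Define
$$\rho_1=(1+cz_x/z_y)/s^2,\qquad \rho_2=(1+cz_y/z_x)/s^2 .$$
These play the role of the Lagrange multipliers in [NZ]. They satisfy $(1-\rho_1)(1-\rho_2)=c^2\rho_1\rho_2$.

Noether's identities for the two translations show that the Euler–Lagrange equation is equivalent to the closedness of either of the forms $\rho_1(dy-c\,dx)/s$ and $\rho_2(dx-c\,dy)/s$. That is, it is equivalent to either of
$$e_1\rho_1=-k_1\rho_1,\qquad e_2\rho_2=-k_2\rho_2. \tag{2}$$

### 1.2. Degenerate cases

**1.2.1. Constant density.** If $c$ is constant, the metric is flat. If also $c\ne0$, each $\rho_i$ determines the other. Both are then constant by (2), and $z$ is affine.

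**1.2.2. The parabola.** In $(*)$, $c$ is constant along the tangents of slope $\tau$, so $k_1=0$. Also $e_1=\partial_\xi$. One finds $\rho_1=1$ for $z$, and $\rho_1=1+1/(\tau\tilde\tau)=1+1/(2\eta)$ for $\tilde z$. Both satisfy (2), so both are extremals.

Conversely, suppose $k_1\equiv0$ and $ck_2\ne0$. Then locally $x=cy+h(c)$. With $\ell=y+h'(c)=1/k_2$,
$$e_2c=0,\quad e_2\ell=1,\quad e_1c=s^2/\ell,\quad e_1\ell=c+s^2h''/\ell .$$
By (2), $\ell\rho_2$ is a function of $c$. If it vanishes identically, then $dz=\pm(dy-c\,dx)/s$.

Otherwise, on a smaller domain, $1/\rho_2=\ell H(c)$. The equation $e_1\rho_1=0$ says that $c^2/(\ell H-1)$ is killed by $e_1$, that is,
$$s^2H'+cH+s^2h''H/\ell=2s^2(H-1/\ell)/c .$$
Since $c$ and $\ell$ are independent, $h''H=-2/c$ and $H$ is a constant multiple of $c^2s$. So there is at most one further extremal, and it requires $h''=\kappa/(c^3s)$ for a constant $\kappa\ne0$.

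A reflection, a dilation and a translation reduce this to $c>0$ and $h=\frac12(s/c-c\,\operatorname{artanh}s)$. This is $(*)$, with $\tau=s/c$. The case $k_2\equiv0$ is symmetric.

The theorem now follows from the next statement, since flatness extends from a dense set by continuity.

**Proposition 1.** *There is no pair as in the theorem with $ck_1k_2\ne0$.*

Suppose there is one. The domain will be shrunk freely.

### 1.3. Two separated invariants

Neither $\rho_i$ vanishes on an open set: for instance, $\rho_1=0$ forces $\rho_2=1$ and hence $k_2=0$. Write $N=1+n=1/\rho_1$ and $M=1+m=1/\rho_2$. Then
$$e_1N=k_1N,\qquad e_2M=k_2M,\qquad mn=c^2, \tag{3}$$
and consequently
$$c^2e_2\log N=s^2(2ck_1+k_2)(1-1/N)-k_2(N-1). \tag{4}$$

Introduce coordinates by $du=(dy-c\,dx)/(sN)$ and $dv=(dx-c\,dy)/(sM)$. Then $e_2=(s/N)\partial_u$ and $e_1=(s/M)\partial_v$, and (3) becomes
$$s^2m_u=Nc_v,\qquad s^2n_v=Mc_u. \tag{5}$$

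Tildes will denote the corresponding quantities for $\tilde z$. By (3), $I=N/\tilde N$ depends only on $u$, and $J=M/\tilde M$ only on $v$. Neither equals $1$. Put
$$\alpha=\frac1{I-1},\qquad \beta=\frac1{J-1},\qquad \gamma=\alpha+\beta+1 .$$
The relation $\tilde m\tilde n=mn$ reads
$$(1-\alpha n)(1-\beta m)=(\alpha+1)(\beta+1)mn,\quad\text{that is,}\quad \alpha n+\beta m+\gamma mn=1. \tag{6}$$

Next define $a,b,\sigma,j$ by
$$N\tilde N=s^2(1+2c/a),\quad M\tilde M=s^2(1+2c/b),\quad \sigma=2s^2/c,\quad j=ab-1 .$$
The identity $M\tilde M-s^2=(m\tilde m/c^2)(N\tilde N-s^2)$ gives $a/b=m\tilde m/c^2$. Its two sides do not vanish identically, since (3) would then give $k_1+ck_2=k_2+ck_1=0$.

Interchanging $x$ and $y$ interchanges $(e_1,k_1,N,n,u,I,\alpha,a)$ with $(e_2,k_2,M,m,v,J,\beta,b)$. Each formula thus has a mirror image, which will be used freely.

Add the mirror images of (4) for the two extremals, using $M+\tilde M=M\tilde M+1-c^2a/b$. This gives
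$$e_1\log(M\tilde M)=(k_1+2ck_2)\frac{\sigma+a-b}{b+2c}-k_1\frac{\sigma-a-b}{b}. \tag{7}$$
From (3) and (7),
$$\begin{aligned}
e_1a&=-k_1a(2+a/c)-k_2a(a+3c-1/c),\\
e_1b&=-k_1(ab/c+a+b-\sigma)-k_2b(a+c+1/c),\\
e_1j&=-(1+j)\bigl[k_1\bigl(3+2a/c+(a-\sigma)/b\bigr)+k_2(2a+4c)\bigr].
\end{aligned}\tag{8}$$
Subtracting the two copies of (4) instead gives
$$p:=k_1-\frac{k_2}a=\frac cs\,P(u),\qquad q:=k_2-\frac{k_1}b=\frac cs\,Q(v), \tag{9}$$
where $P=I'/\bigl(2I(I-1)\bigr)$ and $Q=J'/\bigl(2J(J-1)\bigr)$. Thus $jk_1=b(ap+q)$ and $jk_2=a(bq+p)$.

### 1.4. The compatibility condition

Differentiating (9) gives
$$j\,e_1k_1=ab\,e_1p+b\,e_1q-\frac bak_2\,e_1a-\frac{k_1}b\,e_1b,$$
where $e_1p=k_2p/c$ and $e_1q=k_2q/c+cQ'/M$. Subtract the mirror image and use (1) and (8):
$$c\Bigl(\frac{aP'}N-\frac{bQ'}M\Bigr)=(b-a)k_1k_2+k_1^2\Bigl((\sigma-c)a+\frac{a-\sigma}b\Bigr)-k_2^2\Bigl((\sigma-c)b+\frac{b-\sigma}a\Bigr).$$
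Eliminating $k_1,k_2$ by (9) yields
$$j\Bigl[b\Bigl(\frac{Q'}M-2Q^2\Bigr)-a\Bigl(\frac{P'}N-2P^2\Bigr)\Bigr]=\frac{abc}{s^2}\bigl[(1-cb)Q^2-(1-ca)P^2+(a-b)PQ\bigr]. \tag{10}$$

To study the locus $j=0$, put
$$t=a+1/a,\qquad w=t+2c,\qquad X=e_1/a-e_2 .$$
Substitute $k_1=p+k_2/a$ in (8). In the formulas for $X$, the remaining $k_2$ occurs only through $jk_2=ap+(1+j)q$. The result is
$$\begin{aligned}
e_1j&=-3wk_2-(aw+2)p+O\bigl(j(|k_2|+|p|)\bigr),\qquad Xc=-s^2p,\\
X\log a&=(c-1/a)p+(ap+q)(2c+a)/(ca^2)+O(j),\\
Xj&=(2c-t)p+(ap+q)(1+2c/a+3/a^2)+O(j).
\end{aligned}\tag{11}$$

The function $j$ does not vanish on an open set. If it did, then $ap+q=0$ and $(2c-t)p=0$ there. Our solution is real, so $|t|\ge2>2|c|$. Hence $p=0$, and then $wk_2=0$, which is false.

So assume $j\ne0$. Then (9) shows that $P$ and $Q$ are not both zero.

## 2. The algebraic structure of a pair

### 2.1. Algebraic dependence

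Fix $v$. Equations (3), (4), (9), (10) and the definition of $P$ form an algebraic system of ordinary differential equations in $u$ for $c,M,N,\alpha,P$. So $\alpha$ is analytic, and the field $K_1=\mathbb C(\alpha,\alpha',\alpha'',\dots)$ is finitely generated. The same holds for $K_2=\mathbb C(\beta,\beta',\dots)$, and then $c,M,N$ are analytic too.

Choose smooth varieties $Y_i$ with function fields $K_i$. Since $K_1$ and $K_2$ consist of functions of different variables, their compositum $K$ is the function field of $Y_1\times Y_2$.

**Lemma 1.** *The field $E=K(m,n,c)$ is finite over $K$, and neither $\alpha$ nor $\beta$ is constant.*

*Proof.* Equation (6) and $c^2=mn$ define an irreducible curve over $K$. If $E$ is not finite over $K$, then (10) holds identically on this curve. The involution $c\mapsto-c$ changes the signs of $a$ and $b$. Every term of (10) is odd under it except the term in $PQ$. Therefore $(a-b)PQ=0$ on the curve.

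At $m=0$ one has $a/b=-\alpha/(\beta+1)$. This equals $1$ only if $\gamma=0$, which would make $\alpha$ and $\beta$ both constant. So $PQ=0$, say $P=0\ne Q$. Then (10) reads
$$j(Q'/M-2Q^2)=ac(1-cb)Q^2/s^2 .$$
At the points $m=0$ and $n=0$ one has $a=b=c=0$, with $M=1$ and $M=J$ respectively. Hence $Q'=2Q^2=2JQ^2$, contradicting $J\neq1$.

Finally, if $\alpha$ were constant, then $c$ would be algebraic over $K_2$, and so $k_1=0$. The same argument applies to $\beta$. ∎

### 2.2. Diagonal divisors

Call a prime divisor $D\subset Y_1\times Y_2$ *diagonal* if it dominates both factors. Nonzero elements of $K_1$ and $K_2$ are then finite and nonzero at a general point of $D$.

Neither $\partial_u$ nor $\partial_v$ is tangent to $D$. Indeed, $D$ defines a nonzero proper ideal of $K_1\otimes K_2$. Suppose this ideal is stable under $\partial_u$, and take a shortest nonzero element $\sum f_i\otimes g_i$ of it, with $f_1=1$. Its derivative is shorter, hence zero. The $f_i$ are then constants and the element is invertible, which is absurd.

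Through a general point of $D$, the flows of $\partial_u$ and $\partial_v$ sweep out a complex surface with coordinates $(u,v)$. On it $D$ is a curve $\varphi=0$ with $\varphi_u\varphi_v\ne0$, and both $\alpha$ and $\beta$ are non-constant along this curve.

Each branch of $(m,n,c)$ is a convergent Puiseux series in $\varphi$ with holomorphic coefficients. It satisfies all the identities of §1, because derivations extend uniquely to algebraic extensions. Normalize $\operatorname{ord}\varphi=1$. If $\operatorname{ord}f\ne0$, then $\operatorname{ord}f_u=\operatorname{ord}f_v=\operatorname{ord}f-1$.

**Lemma 2.** *On every branch, $m,n,c$ have order zero.*

*Proof.* Put $\mu=\operatorname{ord}m$ and $\nu=\operatorname{ord}n$. If $\mu>0$, then (6) gives $n\to1/\alpha$, so $N$ and $s$ have order zero. The first equation of (5) gives $\mu=\mu/2$, which is false. So $\mu\le0$, and likewise $\nu\le0$.

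If $\mu<0$, the same equation gives $2\mu+\nu\ge\nu+(\mu+\nu)/2$, that is, $3\mu\ge\nu$. Then $\nu<0$, and symmetrically $3\nu\ge\mu$. Hence $9\mu\ge\mu$, a contradiction. ∎

**Proposition 2.** *The extension $E/K$ is unramified along every diagonal divisor. Equivalently, these Puiseux series have only integral exponents.*

This is proved in §3.

### 2.3. Proof of Proposition 1

Every non-diagonal prime divisor is pulled back from one factor. By Lemma 2 and Proposition 2, we may therefore shrink $Y_1$ and $Y_2$ so that the normalization of $Y_1\times Y_2$ in $E$ is unramified in codimension one, and $m,n,\alpha,\beta,\alpha+1,\beta+1$ are units on it.

A finite normal cover of a smooth variety that is unramified in codimension one is étale [SGA, X.3.1]. The fundamental group of a product is the product of the fundamental groups. So, by Riemann's existence theorem [SGA, XII.5.1], our cover is dominated by a product $Y_1'\times Y_2'$ of finite étale covers.

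By (6), both $\beta m$ and $1-\beta m$ are units on this product. A unit on a product of irreducible varieties is a product of units on the factors [Ro]. Hence
$$\beta m=f(u)g(v),\qquad 1-\beta m=f_1(u)g_1(v).$$
If $f'\ne0$, differentiating the sum in $u$ shows that $g$ and $g_1$ are proportional, and so constant. Thus $\beta m$ depends on one variable only. The same holds for $\alpha n$. Now (6) says
$$\Bigl(\frac1{\beta m}-1\Bigr)\Bigl(\frac1{\alpha n}-1\Bigr)=I(u)J(v),$$
with $I$ and $J$ non-constant.

If $\beta m$ depends only on $v$, then $m_u=0$, and (5) gives $k_2=0$. Otherwise, for some constant $C\ne0$,
$$m=\frac{J-1}{1+CI},\qquad n=\frac{C(I-1)}{C+J},\qquad \frac{s^4}{MN}=\frac{(1+C)^2}{(1+CI)(C+J)} .$$
In particular $C\ne-1$. Substituting these in the product $s^4m_un_v=MNc_uc_v$ of the equations (5) gives $4c^2=1$. Both alternatives contradict $k_1k_2\ne0$. ∎

## 3. The absence of branching

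Fix a diagonal divisor $D$ and a branch. From now on, $\equiv$ denotes equality along $D$.

### 3.1. The case $c^2\equiv1$

Replacing $(c,v)$ by $(-c,-v)$ if necessary, assume $c\equiv1$. Put $B=M/N$ and $h=\log\bigl((1+c)/s\bigr)$. Then (5) becomes
$$B(\log M)_u=h_v,\qquad(\log N)_v=Bh_u. \tag{12}$$
The right sides involve $dh$, which has order $-1$. Comparing orders in (5) gives $\operatorname{ord}M=\operatorname{ord}N=\rho>0$. Multiplying the two equations (12) then gives $\operatorname{ord}s^2=2\rho$.

By (6) and $s^2=M+N-MN$,
$$B+1=\frac{\gamma M+\alpha-\beta}{\alpha+1},\qquad S:=\frac{s^2}{MN}=\frac{\beta+(\alpha-\beta)/M}{\alpha+1}.$$
Since $S$ has order zero, $\alpha\equiv\beta$. Also $\operatorname{ord}(\alpha-\beta)=1$, because $\alpha'\ne0$. Hence $\rho\le1$ and $B\equiv-1$. Moreover
$$h=-\log M+\tfrac12\log(B/S)+\log(1+c).$$
The leading terms of (12) now give $\varphi_u\equiv\varphi_v$.

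Suppose $\rho<1$. The operator $\partial_u-\partial_v$ is tangent to $D$, so it takes $h$ and $\log M$ to bounded functions. Dividing the second equation of (12) by $B$ and subtracting it from the first shows that
$$(B-1/B)(\log M)_v+B_v/B^2$$
is bounded. But its leading term is $3\rho(B+1)\varphi_v/\varphi$. This has order $\rho-1<0$, since $\gamma\equiv2\alpha+1\not\equiv0$.

So $\rho=1$. Suppose $\psi\varphi^\lambda$ is the first term of $\log(M/\varphi)$ with non-integral exponent. Then $B$ and $c$ have no such term before $\varphi^{\lambda+1}$. The function $\log S$ contains $-\epsilon\psi\varphi^\lambda$, where
$$\epsilon=\frac{\alpha-\beta}{(\alpha+1)MS}\not\equiv0 .$$
The coefficient of $\varphi^{\lambda-1}$ in the first equation of (12) gives $-1\equiv-1+\epsilon/2$, a contradiction. Thus $M$ is unbranched, and so are $N$ and $c$.

### 3.2. Reduction to $j\equiv0$

Assume from now on that $c^2\not\equiv1$. Then $M,N\not\equiv0$, since by (6) the vanishing of either forces $m\equiv n\equiv-1$. The functions $1/a$ and $1/b$ are holomorphic in $(u,v,c,M,N)$.

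If $1/(ab)\not\equiv1$, then (9) expresses $k_1,k_2$ as holomorphic functions of these variables. So $(c,M,N)$ solves a holomorphic differential equation in $u$ and has a finite limit at $D$. It is therefore unbranched.

It remains to treat $j\equiv0$. Here $(c,a)$ is non-constant along $D$, because it determines $M\tilde M$ and $m\tilde m$, and hence $J$ up to finitely many values. Put
$$r=\frac QP,\qquad U=\frac{P'}{NP^2},\qquad V=\frac{Q'}{MP^2},\qquad A=a^2+3ca+2 .$$
Equation (10) becomes
$$(a+r)\Pi=j\Lambda, \tag{13}$$
where
$$\Pi=(a-c)r-(1-ca),\qquad \Lambda=\frac{s^2}c\Bigl[V-2r^2-\frac{a^2(U-2)}{1+j}\Bigr]+r(cr+1).$$
From (8) and (9),
$$\begin{gathered}
jk_2=p(a+r+rj),\qquad e_1a=-Ak_2-a(2+a/c)p,\\
e_1r=\frac{s^2}cpV,\qquad Xr=\frac{s^2}cp\Bigl(\frac Va+rU\Bigr).
\end{gathered}\tag{14}$$

### 3.3. Folds: $a+r\not\equiv0$

We show that this case cannot occur. Put $R=\Lambda/(a+r)$, so that $\Pi=jR$. Then $\Pi\equiv0$, which forces $a\not\equiv c$ and
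$$r\equiv\frac{1-ca}{a-c},\qquad a+r\equiv\frac{a(t-2c)}{a-c}.$$

With $\theta=a/(a+r+rj)$, one has $1/k_2=j\theta/(ap)$ and $k_1/k_2=(1+j\theta)/a$. So $\delta=e_1/k_2$ is a holomorphic vector field in $(u,v,c,M,N)$. By (8) and (14),
$$\begin{gathered}
\delta c=s^2,\qquad \delta a=-A-j\theta(2+a/c),\qquad \delta r=j\theta s^2V/(ca),\\
\delta j=-3w-j\bigl[3w+\sigma-a+\theta(w+2/a)\bigr]+O(j^2).
\end{gathered}$$
Also $\delta\log N\equiv1/a$. By (7) and $\delta J\equiv0$, one has $\delta\log M\equiv a$. Thus $\delta U\equiv-U/a$ and $\delta V\equiv-aV$. Finally,
$$\delta\Pi=-\frac{3s^2(1+ca)}{a-c}-\frac{A+s^2}{a-c}\,\Pi+j\theta W,\qquad W=\frac{(a-c)s^2V}{ca}-(r+c)\Bigl(2+\frac ac\Bigr).$$

**Three relations along $D$.** Apply $\delta$ to $\Pi=jR$. This gives $wR\equiv s^2(1+ca)/(a-c)$. If $w\equiv0$, then $ca\equiv-1$, and so $c^2\equiv1$, which is excluded. Therefore
$$R\equiv R_0:=\frac{s^2(1+ca)}{w(a-c)}. \tag{15}$$

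Since $\delta j\not\equiv0$, the branch is a smooth surface swept out by integral curves of $\delta$, with $j$ a defining function for $D$. In particular, $\delta(R-R_0)\equiv-3w(R-R_0)/j$. The terms of order $j$ in $\delta\Pi=\delta(jR)$ then give
$$2\,\delta R-\delta R_0\equiv R_0\Bigl[3w+\sigma-a+\theta\Bigl(w+\frac2a\Bigr)-\frac{A+s^2}{a-c}\Bigr]+\theta W. \tag{16}$$

The vector field $T=X+\bigl(Xj/(3w)\bigr)\delta$ is tangent to $D$, and $Tu\ne0$. By (11) and (14),
$$Tc\equiv-\frac{p\,s^2t\,(a-1/a)}{w(a-c)},\qquad T\log a\equiv\frac{p\,(t^2/c+4c^3-8c)}{w(a-c)},$$
$$T\log r\equiv\frac{s^2}cp\Bigl(\frac V{ar}+U\Bigr). \tag{17}$$

**The image of $D$.** The formulas for $Tc$ and $T\log a$ show that $T$ kills $c^2(t^2-4c^2)/s^2$. So $(c,a)$ maps $D$ onto an arc of the algebraic curve
$$c^2(t^2-4c^2)=Cs^2 .$$
The constant $C$ is nonzero, because $w$ and $t-2c$ are nonzero.

Equations (15) and (17) are linear in $U,V$, with determinant a nonzero multiple of $a+r$. They determine $U$ and $V$ as rational functions on the component containing this arc. Equation (16) then holds on that whole component.

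On the curve,
$$c^2t^2=4c^4-Cc^2+C,\qquad c^2(a-1/a)^2=(c^2-1)(4c^2-C).$$
Unless $C=4$ or $16$, these two quartics are square-free and coprime, so the curve is irreducible. Over $c=0$ its branches have $ca\to\omega$ or $c/a\to\omega$, where $\omega^2=C$.

Hence our component has a branch with $c\to0$ and $ca\to\omega\notin\{0,1,4/3\}$. In the irreducible case, choose the sign of $\omega$ suitably. If $C=4$ or $16$, interchange $x$ and $y$ if necessary, which replaces $a$ by $1/a$.

**The contradiction.** On this branch $a\to\infty$, and
$$r\sim\frac{1-\omega}a,\quad r+c\sim\frac1a,\quad w\sim a,\quad\theta\to1,\quad R_0=O(a^{-2}),\quad\delta R_0=O(a^{-1}).$$
Equation (15) gives
$$V-2r^2-a^2(U-2)=O(a^{-2}). \tag{18}$$
Since $T\log r\sim-T\log a\sim-pa/\omega$, equation (17) gives $V/(ar)+U\to-1$. Together these imply
$$U\to2,\qquad V\to3(\omega-1).$$

Next,
$$\delta\Lambda\equiv\delta\Bigl(\frac{s^2}c\Bigr)\bigl[V-2r^2-a^2(U-2)\bigr]+\frac{s^2}c\Bigl[aU-aV-a^2(U-2)\Bigl(a-\frac1a\Bigr)\Bigr]+s^2r^2 .$$
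By (18), the first term is bounded, and $\delta R=(a/\omega)\bigl(2-2V+o(1)\bigr)$. The right side of (16) is $(a/\omega)\bigl(V-1+o(1)\bigr)$. Thus $V\to1$, which forces $\omega=4/3$. This is a contradiction.

### 3.4. Weak singularities: $a+r\equiv0$

First, $k_1$ and $k_2$ are bounded. Otherwise (14) gives $\operatorname{ord}(a+r)<\operatorname{ord}j$. Then (13) gives $\Pi\equiv0$, so $t\equiv2c$ and $w\equiv4c\not\equiv0$. Now $e_1j\sim-3wk_2$, while $e_1(a+r)=O(k_2)$. Hence $\operatorname{ord}(a+r)\ge\operatorname{ord}j$, a contradiction.

Suppose the branch is ramified, and let $\lambda$ be the least non-integral exponent in $c,M,N$. By (3) it occurs in $c$, and $\lambda>1$ because the $k_i$ are bounded. The coefficients of $\varphi^{\lambda-1}$ in $k_1$ and $k_2$ are nonzero and proportional to $e_2\varphi$ and $e_1\varphi$.

But $p=k_1-k_2/a=cP/s$ has no such term. Hence $X$ is tangent to $D$. By (11), $Xj\equiv0$ gives
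$$a^2-2ca+1\equiv0,\qquad w\equiv4c,\qquad X\log a\equiv(c-1/a)p .$$

Put $\chi=k_2/p$ and $\Theta=3w\chi+aw+2$, so that $e_1j\equiv-p\Theta$. Differentiating $j\chi=a+r+rj$ gives
$$\frac{j\,e_1\chi}p=(\chi-r)\Theta-A\chi-a\Bigl(2+\frac ac\Bigr)+\frac{s^2}cV+O(j).$$
Compare the terms of order $0$, and then those of order $\lambda-1$:
$$\frac{s^2}cV\equiv-(\chi+a)\Theta+A\chi+a\Bigl(2+\frac ac\Bigr), \tag{19}$$
$$-(\lambda-1)\Theta\equiv\Theta+12c(\chi+a)-A\equiv2\Theta+3ca-3 .$$
The second relation determines $\chi$ along $D$:
$$12c\chi\equiv\frac{3(1-ca)}{\lambda+1}-4ca-2. \tag{20}$$
Moreover, $Xr\equiv-Xa$ gives
$$\frac{s^2}cU\equiv c-\frac1a+\frac{s^2}{ca^2}V. \tag{21}$$

There is one more relation. Equation (1) and $e_1p=k_2p/c$ give
$$Xk_2=k_2^2-k_1^2+k_2\,e_1a/a^2-k_2p/c .$$
Also $X\log p=-p/c-(s^2/c)pU$. Therefore
$$\frac{X\chi}p=-\frac{3(1+ca)}{a^2}\chi^2-\Bigl(\frac4a+\frac1c\Bigr)\chi-1+\frac{s^2}cU\chi. \tag{22}$$

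By (19)–(21), the restriction of (22) to $D$ is an identity between rational functions on the irreducible conic $a^2-2ca+1=0$. Let $c\to0$ on this conic, so that $a^2\to-1$. By (20),
$$c\chi\to\chi_0=\frac1{4(\lambda+1)}-\frac16\in\Bigl(-\frac16,\,0\Bigr).$$
By (19) and (21), $U\to12\chi_0^2+\chi_0+1$. Since $Xc=-s^2p$, the coefficient of $c^{-2}$ in (22) gives
$$\chi_0=3\chi_0^2-\chi_0+\chi_0(12\chi_0^2+\chi_0+1),$$
that is,
$$\chi_0(6\chi_0-1)(2\chi_0+1)=0 .$$
No root lies in $(-1/6,0)$. This completes the proof of Proposition 2, and hence of the theorem. ∎

### 3.5. Extremals with different metrics

The condition $L(z)=\pm L(\tilde z)$, as it is written in [Br], also allows $\tilde c=-c$. Such extremals have the same area form but different metrics, so they do not arise from bands on one surface. The invariants $I$ and $J$ are then unavailable, and I have not classified those pairs.

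The corollary shows that a non-constant $F$ has, up to equivalence, at most one elliptic extremal with $L=F$ and at most one with $L=-F$. Whether both can exist remains open.
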